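\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[utf8]{inputenc}

\newcommand{\poch}[3]{\left(#1;#2\right)_{#3}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{A Telescoping Proof of the Andrews--Jel\'\i nek Identities for Interval Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Andrews and Jel\'\i nek showed that the refined generating functions of
interval orders and of self-dual interval orders can each be written as a
$q$-series in three different ways. We give a short, self-contained proof of
their theorem. All four equalities come from one transformation, which we prove
by summing a telescoping series. The proof needs neither the Rogers--Fine
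identity nor any enumerative result. It applies at other roots of unity too,
and establishes a conjecture of Andrews and Jel\'\i nek in every case where the
sums involved converge as formal power series.
\end{abstract}

\section{Introduction and Combinatorial Motivation}

For an integer $n\ge0$, we write
\[
 \poch{a}{q}{n}=(1-a)(1-aq)\dotsm(1-aq^{n-1}),
\]
an empty product being equal to~$1$. When the base is $q$, we often shorten
this to~$(a)_n$.

Our aim is to give a simple proof of the identities
\begin{equation}
\sum_{n\ge 0}\poch{\frac1p}{\frac1q}{\!n}
=\sum_{n\ge 0} pq^n\poch{p}{q}{n}\poch{q}{q}{n}
=\sum_{n\ge0}\left(\frac pq\right)^{n+1}\poch{\frac1q}{\frac1q}{\!n}
\label{eq-F}
\end{equation}
and
\begin{equation}
\sum_{n\ge 0}(-1)^n\poch{\frac1p}{\frac1q}{\!n}
=\sum_{n\ge 0} pq^n\poch{p}{q}{n}\poch{-q}{q}{n}
=\sum_{n\ge0}\left(\frac qp\right)^{n}\poch{p}{q^2}{n},
\label{eq-G}
\end{equation}
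in which each sum is expanded as a formal power series around $p=q=1$. Together
they form the main theorem of Andrews and Jel\'\i nek~\cite{AJ}. We begin by
recalling where the sums come from and how the identities have been proved
before. None of this background is used in our argument.

\subsection{Interval Orders}

An \emph{interval order} is a poset whose elements can be represented by closed
real intervals, with one element below another exactly when its interval lies
entirely to the left of the other. Unlabelled interval orders correspond
bijectively to \emph{Fishburn matrices}, the upper-triangular matrices of
nonnegative integers that have no zero row and no zero column~\cite{Fishburn}.

Let $f_{m,\ell}$ count the unlabelled interval orders with $m$ elements, of
which $\ell$ are maximal, and put $p=1/(1-y)$ and $q=1/(1-x)$. A formula of
Kitaev and Remmel~\cite{KR} identifies $\sum f_{m,\ell}x^{m-\ell}y^\ell$ with
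the third sum in~\eqref{eq-F}. They conjectured that it also equals the first
sum, and this was confirmed by Yan~\cite{Yan} and by Levande~\cite{Levande};
the same formula occurs, for a different family of objects, in earlier work of
Zagier~\cite{Zagier}. Jel\'\i nek~\cite{Jelinek} derived both expressions by
solving a recurrence for Fishburn matrices and appealing to poset duality. In
\cite{AJ}, the equality of the first and third sums is taken from these
enumerative results, and the middle sum is new.

\subsection{Self-Dual Interval Orders}

A poset is \emph{self-dual} if reversing its order gives an isomorphic poset.
Jel\'\i nek~\cite{Jelinek} reduced a natural enumeration of self-dual interval
orders to that of \emph{row-Fishburn matrices}, which are defined like Fishburn
matrices except that zero columns are allowed. Yan and Xu~\cite{YanXu} made
this reduction bijective. For $p=1-y$ and $q=1-x$, the first sum
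in~\eqref{eq-G} counts row-Fishburn matrices, with $y$ marking the sum of the
last column and $x$ the sum of the remaining entries.

Bala~\cite[A158691]{oeis} conjectured that the first and third sums
in~\eqref{eq-G} agree when $p=q$. This was proved by Andrews and
Jel\'\i nek~\cite{AJ} and, independently, by Bringmann, Li and
Rhoades~\cite{BLR}, who also obtained other identities in one variable.

The proof in~\cite{AJ} of the two-variable identities starts from the
Rogers--Fine identity~\cite{Rogers,Fine}. It makes two different substitutions
involving an auxiliary variable $z$, checks that the results are formal power
series in $x$, $y$ and $z$, and then sets $z=0$. Later, Jin and
Schlosser~\cite{JS} treated more refined generating functions by means of a
${}_4\phi_3$ transformation valid around $q=1$.

\section{The Results}

Following~\cite{AJ}, we name the six sums as elements of $\bbZ[[x,y]]$:
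\begin{align*}
F_1&=\sum_{n\ge 0} \poch{1-y}{1-x}{n},\\
F_2&=\sum_{n\ge 0}\frac{1}{(1-y)(1-x)^n}
 \poch{\frac{1}{1-y}}{\frac{1}{1-x}}{\!n}\poch{\frac{1}{1-x}}{\frac{1}{1-x}}{\!n},\\
F_3&=\sum_{n\ge 0}\left(\frac{1-x}{1-y}\right)^{n+1}\poch{1-x}{1-x}{n},\\
G_1&=\sum_{n\ge 0}(-1)^n\poch{\frac{1}{1-y}}{\frac{1}{1-x}}{\!n},\\
G_2&=\sum_{n\ge 0}(1-y)(1-x)^n\poch{1-y}{1-x}{n}\poch{-(1-x)}{1-x}{n},\\
G_3&=\sum_{n\ge 0}\left(\frac{1-x}{1-y}\right)^n\poch{1-y}{(1-x)^2}{n}.
\end{align*}
If $a,q\in\bbZ[[x,y]]$ both have constant term $1$, then they are invertible,
and no factor of $\poch{a}{q}{n}$ has a constant term. Hence $\poch{a}{q}{n}$
has \emph{order} at least $n$, that is, it contains no monomial of degree less
than~$n$. For this reason all the sums in this section converge, and they may
be split and regrouped freely.

\begin{theorem}[Andrews and Jel\'\i nek~{\cite[Theorem 2.1]{AJ}}]\label{thm-main}
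In $\bbZ[[x,y]]$, we have
\[
F_1=F_2=F_3\qquad\text{and}\qquad G_1=G_2=G_3.
\]
\end{theorem}

We deduce the whole theorem from Lemma~\ref{lem-key} below. The formula in that
lemma is not new: with $a=1-y$, $q=1-x$ and $b=rq$ it is Proposition~2.3
of~\cite{AJ}, where it is derived from the Rogers--Fine identity and used for
$F_1=F_2$ and $G_1=G_2$. We contribute a direct proof of the formula, and the
observation that it contains the other two equalities as well. Exchanging $a$
and $b$ gives $F_2=F_3$, and a change of base gives $G_1=G_3$. The closing step
in our proof of $G_1=G_3$, which pairs consecutive terms of $G_1$, is borrowed
from~\cite[Lemma~2.5]{AJ}.

The method, iteration of a first-order functional equation, is classical and is
used systematically by Fine~\cite{Fine}. Its closest precedents concern the
numerical values of our sums when $p=q$ is a root of unity. In that setting,
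the left equality of~\eqref{eq-G} is due to Cohen~\cite{Cohen}, who also stated
the right one for roots of odd order, and the left equality of~\eqref{eq-F} is
due to Bryson, Ono, Pitman and Rhoades~\cite{BOPR}. Their proofs rest on
elementary recursions; see Dousse and Lovejoy~\cite{DL} for the history.
Lovejoy~\cite{Lovejoy} deduced these and many similar evaluations from a single
classical transformation.

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Define
\[
 S(a,b;q)=\sum_{n\ge0}q^n\poch{a}{q}{n}\poch{b}{q}{n},
\]
and note that $S(a,b;q)=S(b,a;q)$.

\begin{lemma}\label{lem-key}
Let $a,b,q\in\bbZ[[x,y]]$, where $a$ and $q$ have constant term~$1$. Then
\begin{equation}
 \sum_{n\ge0}\left(\frac bq\right)^{n}\poch{\frac1a}{\frac1q}{\!n}=a\,S(a,b;q).
\label{eq-key}
\end{equation}
\end{lemma}

\begin{proof}
Fix $b$ and $q$, and write $T(a)=a\,S(a,b;q)$. Since
$1-(1-u)(1-v)=u+v(1-u)$, taking $u=aq^n$ and $v=bq^n$ gives
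\[
 (a)_n(b)_n-(a)_{n+1}(b)_{n+1}=aq^n(a)_n(b)_n+bq^n(a)_{n+1}(b)_n.
\]
Sum this over $n\ge0$. The left side telescopes to~$1$. Because
$(a)_{n+1}=(1-a)(aq)_n$, the right side sums to
$T(a)+\frac{b(1-a)}{aq}\,T(aq)$. Therefore
\begin{equation}
 T(a)=1+\frac bq\left(1-\frac1a\right)T(aq).
\label{eq-rec}
\end{equation}
Applying~\eqref{eq-rec} to $a,aq,\dotsc,aq^{N-1}$ in turn, we get
\begin{equation}
 T(a)=\sum_{n=0}^{N-1}\left(\frac bq\right)^{n}\poch{\frac1a}{\frac1q}{\!n}
 +\left(\frac bq\right)^{N}\poch{\frac1a}{\frac1q}{\!N}T(aq^N).
\label{eq-iter}
\end{equation}
The last term has order at least $N$, so letting $N\to\infty$
proves~\eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
First put $p=1/(1-y)$ and $q=1/(1-x)$. Then $F_1,F_2,F_3$ are the three sums
in~\eqref{eq-F}, and $F_2=p\,S(p,q;q)$ by definition. The lemma, with
$(a,b)=(p,q)$ and with $(a,b)=(q,p)$, gives
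\[
 F_1=p\,S(p,q;q)=F_2\qquad\text{and}\qquad
 F_3=\frac pq\cdot q\,S(q,p;q)=F_2.
\]

Next put $p=1-y$ and $q=1-x$, so that $G_1,G_2,G_3$ are the three sums
in~\eqref{eq-G}. The lemma with $(a,b)=(p,-q)$ gives
\[
 G_1=p\,S(p,-q;q)=G_2.
\]
Finally, the lemma with $(a,b,q)$ replaced by $(p^{-1},p^{-1}q^{-1},q^{-2})$
gives
\begin{align*}
 G_3&=\sum_{n\ge0}\frac{1}{pq^{2n}}
 \poch{\frac1p}{\frac1{q^2}}{\!n}\poch{\frac1{pq}}{\frac1{q^2}}{\!n}
 =\sum_{n\ge0}\frac{1}{pq^{2n}}\poch{\frac1p}{\frac1q}{\!2n}\\
 &=\sum_{n\ge0}\left[\poch{\frac1p}{\frac1q}{\!2n}
 -\poch{\frac1p}{\frac1q}{\!2n+1}\right]=G_1.\qedhere
\end{align*}
\end{proof}

\section{A Generalization}

The proof of Theorem~\ref{thm-main} is now complete. We next show that it works
away from $p=q=1$. Andrews and Jel\'\i nek pointed out that their argument
adapts to other roots of unity, except for the equalities involving the third
sum in~\eqref{eq-F}, which depended on a combinatorial interpretation. They
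left those as a conjecture~\cite[Conjecture~4.1]{AJ}. Our proof treats all six
sums alike, so we only have to relax the hypothesis of the lemma.

\begin{proposition}\label{pro-gen}
Identity~\eqref{eq-key} also holds in each of the following situations.
\begin{enumerate}
\item[(a)] The elements $a,b,q$ belong to a ring of formal power series over a
commutative ring, $a$ and $q$ are invertible, and $aq^k$ has constant term $1$
for infinitely many $k\ge0$.
\item[(b)] The elements $a,b,q$ are complex numbers, $q\ne0$, and $aq^k=1$ for
some $k\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), the orders of $\poch{a}{q}{n}$ and $\poch{1/a}{1/q}{n}$ tend to
infinity with~$n$, and the hypothesis persists when $a$ is replaced by~$aq$.
So the sums converge, \eqref{eq-rec} and~\eqref{eq-iter} hold as before, and
the last term of~\eqref{eq-iter} tends to zero.

In case (b), the sums $T(a),T(aq),\dotsc,T(aq^k)$ all terminate, so the same
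computation gives~\eqref{eq-iter} with $N=k$. Here $T(aq^k)=T(1)=1$, and
$\poch{1/a}{1/q}{n}=0$ for $n>k$. Thus~\eqref{eq-iter} is
exactly~\eqref{eq-key}.
\end{proof}

\begin{theorem}\label{thm-roots}
Let $q_0$ be a complex root of unity.
\begin{enumerate}
\item[(i)] The second and third sums in~\eqref{eq-F} converge to the same
element of $\bbC[p][[q-q_0]]$.
\item[(ii)] If $p_0$ is a power of $q_0$, then both equalities in~\eqref{eq-F}
and the left equality in~\eqref{eq-G} hold in $\bbC[[p-p_0,q-q_0]]$.
\item[(iii)] If $p_0$ is a power of $q_0^2$, then both equalities
in~\eqref{eq-G} hold in $\bbC[[p-p_0,q-q_0]]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm-main} with Proposition~\ref{pro-gen}(a) in
place of Lemma~\ref{lem-key}. Part (i) uses only the instance $(a,b)=(q,p)$,
which requires $q_0^{k+1}=1$ for infinitely many $k\ge0$ and puts no condition
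on~$p$. Part (ii) uses in addition the two instances with $a=p$, which require
$p_0q_0^k=1$ for infinitely many $k\ge0$. Part (iii) also uses the instance in
base $q^{-2}$, which requires $p_0q_0^{2k}=1$ for infinitely many $k\ge0$. Each
requirement follows from the corresponding hypothesis, since $q_0$ has finite
order.
\end{proof}

Part (i) is the second assertion of \cite[Conjecture~4.1]{AJ}. The first
assertion is that the outer sums in~\eqref{eq-F} converge to the same series
whenever $p_0$ and $q_0$ are roots of unity. Read literally, this needs a
correction. If $p_0$ is not a power of $q_0$, then every term of the first sum
has a nonzero constant term, so that sum does not converge as a formal power
series. For example, these constant terms are $2^n$ when $(p_0,q_0)=(-1,1)$.
Part (ii) proves the assertion in all the remaining cases.

In the same way, Proposition~\ref{pro-gen}(b) gives the identities for nonzero
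complex numbers $p$ and $q$ at which the sums terminate. The left equalities of
\eqref{eq-F} and~\eqref{eq-G} hold if $pq^k=1$ for some $k\ge0$, all
of~\eqref{eq-G} holds if $pq^{2k}=1$ for some $k\ge0$, and the right equality
of~\eqref{eq-F} holds if $q$ is a root of unity.

\section{Open Problems}

Andrews and Jel\'\i nek asked for a combinatorial proof of their
identities~\cite[Problem~4.2]{AJ}. Our argument is algebraic and does not
answer that question. It does, however, trace all four equalities to the single
relation~\eqref{eq-rec}, which suggests a more specific form of the question.

\begin{problem}
Is there a family of weighted matrices, with generating function $a\,S(a,b;q)$,
in which~\eqref{eq-rec} has a bijective proof and which specializes to Fishburn
matrices for $b=q$ and to row-Fishburn matrices for $b=-q$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AJ}
G.~E. Andrews and V.~Jel\'\i nek.
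\newblock On $q$-series identities related to interval orders.
\newblock {\em European J. Combin.}, 39:178--187, 2014.
\newblock Statement numbers refer to arXiv:1309.6669.

\bibitem{BLR}
K.~Bringmann, Y.~Li, and R.~C. Rhoades.
\newblock Asymptotics for the number of row-{F}ishburn matrices.
\newblock {\em European J. Combin.}, 41:183--196, 2014.

\bibitem{BOPR}
J.~Bryson, K.~Ono, S.~Pitman, and R.~C. Rhoades.
\newblock Unimodal sequences and quantum and mock modular forms.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 109(40):16063--16067, 2012.

\bibitem{Cohen}
H.~Cohen.
\newblock $q$-identities for {M}aass waveforms.
\newblock {\em Invent. Math.}, 91:409--422, 1988.

\bibitem{DL}
J.~Dousse and J.~Lovejoy.
\newblock Bailey pairs and quantum $q$-series identities. {I}. {T}he classical
identities.
\newblock arXiv:2509.21230, 2025.

\bibitem{Fine}
N.~J. Fine.
\newblock {\em Basic Hypergeometric Series and Applications}.
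\newblock American Mathematical Society, 1988.

\bibitem{Fishburn}
P.~C. Fishburn.
\newblock {\em Interval Orders and Interval Graphs: A Study of Partially
Ordered Sets}.
\newblock John Wiley \& Sons, 1985.

\bibitem{Jelinek}
V.~Jel\'\i nek.
\newblock Counting general and self-dual interval orders.
\newblock {\em J. Combin. Theory Ser. A}, 119(3):599--614, 2012.

\bibitem{JS}
E.~Y. Jin and M.~J. Schlosser.
\newblock Proof of a bi-symmetric septuple equidistribution on ascent
sequences.
\newblock arXiv:2010.01435, 2020.

\bibitem{KR}
S.~Kitaev and J.~Remmel.
\newblock Enumerating $(2+2)$-free posets by the number of minimal elements and
other statistics.
\newblock In {\em Proceedings of FPSAC 2010}, 2010.

\bibitem{Levande}
P.~Levande.
\newblock Fishburn diagrams, {F}ishburn numbers and their refined generating
functions.
\newblock {\em J. Combin. Theory Ser. A}, 120(1):194--217, 2013.

\bibitem{Lovejoy}
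J.~Lovejoy.
\newblock Quantum $q$-series identities.
\newblock {\em Hardy--Ramanujan J.}, 44:61--73, 2021.

\bibitem{oeis}
OEIS Foundation Inc.
\newblock The {O}n-{L}ine {E}ncyclopedia of {I}nteger {S}equences.
\newblock \texttt{https://oeis.org}.

\bibitem{Rogers}
L.~J. Rogers.
\newblock On two theorems of combinatory analysis and some allied identities.
\newblock {\em Proc. London Math. Soc. (2)}, 16:315--336, 1917.

\bibitem{Yan}
S.~H.~F. Yan.
\newblock On a conjecture about enumerating $(2+2)$-free posets.
\newblock {\em European J. Combin.}, 32(2):282--287, 2011.

\bibitem{YanXu}
S.~H.~F. Yan and Y.~Xu.
\newblock Self-dual interval orders and row-{F}ishburn matrices.
\newblock {\em Electron. J. Combin.}, 19(2):P5, 2012.

\bibitem{Zagier}
D.~Zagier.
\newblock Vassiliev invariants and a strange identity related to the {D}edekind
eta-function.
\newblock {\em Topology}, 40(5):945--960, 2001.

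\end{thebibliography}

\end{document}
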